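# Exact Curvature Spectrum of Multi-Speed Inflation on Scaling Backgrounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider $N$ inflatons with a separable Lagrangian and different sound speeds, coupled through gravity on a power-law background. In the relativistic limit of small sound speeds, we reduce the $N$ coupled mode equations to one second-order equation. The curvature spectrum is proportional to the product of two of its connection coefficients. This holds for every $N$, for all ratios of the sound speeds, and to all orders in $\epsilon=-\dot H/H^2$. The error at finite sound speed is shown to be of relative order $c_s^2$. We prove that the spectrum lies between the weighted geometric and arithmetic means of the single-field spectra, and give closed forms at first order in $\epsilon$ and for widely separated speeds. For two DBI fields, the strong amplification reported by Pi and Wang is absent: the coupling lowers the spectrum.

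## I. Introduction

Inflation explains the primordial curvature perturbation as an amplified vacuum fluctuation, and its embeddings in string theory usually contain many scalar fields. These can drive the expansion jointly, as in assisted inflation [1]. For canonical fields, the spectrum on the scaling solution of that model is known exactly [2].

Non-canonical fields, such as the Dirac-Born-Infeld (DBI) positions of branes [3], fluctuate with a reduced sound speed [4], and they also admit assisted scaling solutions [5]. If each field has its own kinetic function, each has its own sound horizon. This is multi-speed inflation (MSI) [6, 7]. Most analytic treatments take the fluctuations to be uncoupled until horizon crossing [7–9]. Pi and Wang [10] stressed that gravity couples them even when the Lagrangian is separable. They diagonalized the equations approximately for two DBI fields with small sound speeds, at leading order in slow variation, and reported a large amplification when the speeds differ.

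Exact spectra for coupled fields are recent. Huenupi, Muñoz, Palma and Sypsas [11] solved two fields with constant derivative mixing and equal speeds in de Sitter space. Belrhali, Poisson and Renaux-Petel [12] recast that solution in Laplace space. Huenupi, Palma and Sypsas [13] then obtained the two-field de Sitter spectrum at unequal speeds in terms of Heun functions. Putti and Roest [14] treated power-law inflation, for two fields with equal speeds. None of these covers MSI, where the coupling is proportional to $\epsilon$ and finite $\epsilon$ is needed together with unequal speeds.

Here we treat both together, for any number of fields, in the small-speed regime of Ref. [10]. The main results are the exact spectrum (22), the recursion (23) that evaluates it, and the bounds (27) and (28). The idea of lowering the order of the system by an integral transform, and of evaluating the spectrum in the transformed variable, comes from Refs. [12–14]. The new observation is that the gravitational coupling has rank one, so the transformed equation is of second order for every $N$. Its potential is also positive, which leads to the bounds.

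Section II develops the solution for $N$ fields. Section III specializes to two fields and compares with Ref. [10]. Section IV discusses the scope of the results. We set $8\pi G=1$ and use the signature $(-,+,+,+)$.

## II. The MSI Model

### A. The scaling background

The action is
$$
S=\int d^4x\sqrt{-g}\Big[\tfrac12R+\sum_{I=1}^NP_I(X_I,\phi_I)\Big],\qquad X_I=-\tfrac12(\partial\phi_I)^2 .\tag{1}
$$
With $\rho_I=2X_IP_{I,X_I}-P_I$, define
$$
n_I=\rho_I+P_I=2\epsilon_IH^2,\qquad \epsilon=\sum_I\epsilon_I,\qquad w_I=\frac{\epsilon_I}{\epsilon},\qquad c_I^2=\frac{P_{I,X_I}}{\rho_{I,X_I}} .\tag{2}
$$
We call the background *scaling* if the $\epsilon_I$ are positive constants and
$$
c_I(t)=r_I\,c(t),\qquad c\propto a^{s},\qquad 0<\epsilon<1,\qquad -(1-\epsilon)<s\le0 .\tag{3}
$$
Here $c$ is the largest sound speed, so the constants $r_I$ lie in $(0,1]$. As usual, the power laws are continued into the past to define the vacuum. We shall use
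$$
\kappa=\frac1{1-\epsilon-s},\quad \mu=\frac{\kappa(1-\epsilon)}2,\quad \nu=\frac{\kappa(1+\epsilon)}2,\quad \beta=\kappa\epsilon,\quad \lambda=\kappa^2\epsilon .\tag{4}
$$
These satisfy $\nu+\mu=\kappa$, $\nu-\mu=\beta$, $\nu^2-\mu^2=\lambda$ and $\frac14<\mu\le\frac12$.

Every such background is realized by DBI fields, $P_I=(1-\sqrt{1-2f_IX_I})/f_I-V_I$. Take $H=1/(\epsilon t)$ and
$$
\dot\phi_I^2=2\epsilon_Ic_IH^2,\qquad f_I=\frac{1-c_I^2}{\dot\phi_I^2},\qquad V_I=3w_IH^2-\frac{2\epsilon_IH^2}{1+c_I}.\tag{5}
$$
Since $\phi_I(t)$ is monotonic, this defines $f_I(\phi_I)$ and $V_I(\phi_I)$. It gives $\rho_I=3w_IH^2$ and $n_I=2\epsilon_IH^2$, so the Friedmann and conservation equations hold. For $s=0$ the potentials are exponential. For $s=-2\epsilon$ and $c\ll1$ one finds $f_I\propto\phi_I^{-4}$ and $V_I\propto\phi_I^2$, the multi-brane version of Ref. [3].

### B. Generic perturbation equations

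We work in Newtonian gauge, $ds^2=-(1+2\Phi)dt^2+a^2(1-2\Phi)d\mathbf x^2$, with variables familiar from multi-fluid theory [15, 16]:
$$
T_I=\frac{\delta\phi_I}{\dot\phi_I},\qquad \bar T=\sum_Iw_IT_I,\qquad \Delta_I=\frac{n_I}{c_I^2}(\dot T_I-\Phi).\tag{6}
$$
Then $\delta\rho_I=\Delta_I+\dot\rho_IT_I$ and $\delta P_I=c_I^2\Delta_I+\dot P_IT_I$. The Einstein constraints and the energy conservation of each field read
$$
\dot\Phi+H\Phi=\epsilon H^2\bar T,\qquad \frac{2k^2}{a^2}\Phi=-\sum_I\Delta_I,
$$
$$
\delta\dot\rho_I+3H(\delta\rho_I+\delta P_I)=n_I\Big(3\dot\Phi-\frac{k^2}{a^2}T_I\Big).\tag{7}
$$
Using $\dot\rho_I=-3Hn_I$ and eliminating $\dot\Phi$, we obtain
$$
\dot T_I=\frac{c_I^2\Delta_I}{n_I}-\frac{a^2}{2k^2}\sum_J\Delta_J,\qquad
\frac{d(a^3\Delta_I)}{dt}=-a^3n_I\Big[\frac{k^2}{a^2}T_I+3\epsilon H^2(T_I-\bar T)\Big].\tag{8}
$$
No slow-variation approximation has been made.

On a scaling background we use the time variable $y=\kappa kc/(aH)$, which decreases from $\infty$ to $0$. A star marks the time $y=1$. Then $\dot y=-kc/a$, $c=c_*y^{1-2\mu}$ and $H=H_*y^\beta$. Define
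$$
u_I=\frac{a^3\Delta_I}{\sqrt{w_IZ}},\qquad v_I=\sqrt{w_IZ}\,T_I,\qquad Z=\frac{2\epsilon ka^2H^2}{c}=2\lambda k^3c_*\,y^{-1-2\mu}.\tag{9}
$$
Let $e$ be the unit vector with components $\sqrt{w_I}$, and put $\Pi=ee^T$, $Q=1-\Pi$ and $C=\mathrm{diag}(r_I)$. Equation (8) becomes
$$
u'=\frac{\mu+\frac12}{y}u+\big(1+hy^{-4\mu}Q\big)v,\qquad
v'=-\frac{\mu+\frac12}{y}v-\Big(C^2-\frac{\lambda\Pi}{y^2}\Big)u,\tag{10}
$$
where $h=3\lambda c_*^2$.

Deep inside the sound horizons the fields decouple, and $a^3\Delta_I$ is the momentum conjugate to $T_I$. The $N$ normalized vacuum modes are therefore
$$
u^{(J)}_I\to\delta_{IJ}\,\frac{e^{ir_Iy}}{\sqrt{2r_I}}\qquad(y\to\infty).\tag{11}
$$
The comoving curvature perturbation $\mathcal R=\Phi+H\bar T$, which equals $\zeta$ up to sign at late times, is
$$
\mathcal R=\frac{H_*}{\sqrt{2\lambda k^3c_*}}\;e\cdot\Xi,\qquad \Xi=y^{\nu+1/2}\Big(v-\frac{\beta\,\Pi u}{y}\Big).\tag{12}
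$$
We want $\mathcal P_\zeta=\frac{k^3}{2\pi^2}\sum_J|\mathcal R^{(J)}|^2$ at $y\to0$.

### C. The relativistic limit

The overall size of the sound speeds enters (10) only through $h$. We call $h=0$ the relativistic limit, and first estimate the error made in taking it. The constants $L$ below depend on $r_{\min}$ and on a compact range of $(\epsilon,s)$, which may reach $\epsilon=0$. They do not depend on $N$ or the weights, because $C$, $\Pi$ and $Q$ have norm at most one.

For $y\ge1$, use $u$ and $v+(\mu+\frac12)u/y$ as variables. Then (10) differs from $N$ free oscillators by terms of order $y^{-2}$ and $hy^{-4\mu}$. Both are integrable, since $\mu>\frac14$. By Gronwall's inequality the vacuum modes at $y=1$ are bounded, and $h$ changes them by $O(h)$.

For $y\le1$, use $\Xi$ and $Y=y^{\nu+3/2}u$, which obey
$$
y\,\Xi'=\beta Q\Xi-C^2Y,\qquad
y\,Y'=(2+\kappa+\beta\Pi)Y+y^2\Xi+hy^{2-4\mu}Q\Xi .\tag{13}
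$$
Without the last two terms this system is triangular. Its exponents are $0$ for $e\cdot\Xi$, $\beta$ for $Q\Xi$, and more than $2$ for $Y$. Put $\sigma=\min(\beta,1)$. The coefficient $y^2$ is integrable in $\ln y$ and decays faster than $y^\sigma$. Hence the $h=0$ propagator from $y_1$ to $y<y_1$ is bounded by $L$, and its $Q\Xi$ and $Y$ components are bounded by $L(y/y_1)^\sigma$.

Now treat the $h$ term as a source, and use $y^{2-4\mu}\le1$. For data of unit norm at $y=1$,
$$
|Q\Xi(y)|\le Ly^\sigma+Lh\int_y^1\Big(\frac y{y_1}\Big)^\sigma|Q\Xi(y_1)|\frac{dy_1}{y_1},
$$
so $|Q\Xi|\le Ly^{\sigma-Lh}$. Since $h/\beta=3\kappa c_*^2$, we have $Lh\le\sigma/2$ for small $c_*$. Then $e\cdot\Xi$ has a limit at $y=0$, and the source changes it by at most $2L^2h/\sigma=O(c_*^2)$. The $h=0$ spectrum is bounded below by a single-field spectrum (Sec. II E), so
$$
\mathcal P_\zeta=\mathcal P_\zeta\big|_{h=0}\,\big[1+O(c_*^2)\big],\tag{14}
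$$
uniformly as $\epsilon\to0$. In the regime $c\lesssim\epsilon$ of Ref. [10], the error is $O(\epsilon^2)$. **From here on, $\mathcal P_\zeta$ denotes the spectrum at $h=0$.**

### D. Reduction to a single equation

At $h=0$, eliminating $v$ from (10) gives
$$
u''+\Big(C^2-\frac{\mu^2-\frac14}{y^2}\Big)u=\frac{\lambda}{y^2}\,e\,(e\cdot u).\tag{15}
$$
This has the form of a multi-component Jeans system [17]. Its exponents at $y=0$ are $\frac12\pm\nu$ along $e$ and $\frac12\pm\mu$ orthogonal to $e$. Let
$$
\psi=y^{\nu+1/2}\big(e+O(y^2)\big)
$$
be the real Frobenius solution with the largest exponent. At large $y$ it behaves as $\psi_I\to b_I\cos(r_Iy+\theta_I)$.

Equation (12) now reads $e\cdot\Xi=y^{\nu+1/2}e\cdot u'-(y^{\nu+1/2})'\,e\cdot u$. Every solution has $u=O(y^{1/2-\nu})$ and $u'=O(y^{-1/2-\nu})$. The limit of $e\cdot\Xi$ is therefore the conserved Wronskian $\psi\cdot u'-\psi'\cdot u$. Evaluating it at large $y$ on the modes (11) gives
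$$
\mathcal P_\zeta=\frac{H_*^2}{8\pi^2\lambda c_*}\sum_Ir_Ib_I^2 .\tag{16}
$$

To find this sum, define for $\operatorname{Re}z>0$
$$
F(z)=\int_0^\infty\!\sqrt y\,K_\mu(zy)\,\frac{e\cdot\psi}{y^2}\,dy,\qquad
\Psi_I(z)=\int_0^\infty\!\sqrt y\,K_\mu(zy)\,\psi_I\,dy .
$$
The first integral converges at $y=0$ because $\nu>\mu$. It extends continuously to the imaginary axis away from $z=0$, because its integrand is $O(y^{-2})$ at infinity.

Multiply (15) by $\sqrt yK_\mu(zy)$ and integrate by parts. The boundary terms at the origin vanish as $y^\beta$, leaving $(z^2+r_I^2)\Psi_I=\lambda\sqrt{w_I}\,F$. Bessel's equation in the variable $z$ gives $F''+F'/z-\mu^2F/z^2=e\cdot\Psi$. Thus, for every $N$,
$$
F''+\frac{F'}z-\frac{\mu^2}{z^2}F=UF,\qquad U(z)=\lambda\sum_I\frac{w_I}{z^2+r_I^2}.\tag{17}
$$
At large $z$, the small-$y$ form of $\psi$ gives $F\simeq F_0z^{-\nu}$, where
$$
F_0=\int_0^\infty\tau^{\nu-1}K_\mu(\tau)\,d\tau=2^{\nu-2}\,\Gamma(\kappa/2)\,\Gamma(\beta/2).
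$$
Write $F=F_0z^{-\mu}\chi$. Then $\chi$ is the unique solution of
$$
\big(z^{1-2\mu}\chi'\big)'=z^{1-2\mu}U\chi,\qquad \chi=z^{-\beta}\big[1+O(z^{-2})\big]\quad(z\to\infty).\tag{18}
$$
Its behavior at the origin defines two real connection coefficients and their product:
$$
\chi=A\,[1+O(z^2)]-B\,z^{2\mu}[1+O(z^2)],\qquad \mathcal J\equiv2\mu AB.\tag{19}
$$

The amplitudes $b_I$ are fixed by $F$ at its singular points. Indeed, $\sqrt yK_\mu(-ir_Iy)$ solves the $I$th equation (15) with zero right-hand side, and tends to $\sqrt{\pi/2r_I}\,e^{i(r_Iy+\pi/4)}$. Its Wronskian with $\psi_I$ vanishes at $y=0$ and, by (15), equals $\lambda\sqrt{w_I}F(-ir_I)$ at infinity. Hence
$$
r_Ib_I^2=\frac2\pi\lambda^2w_I\,|F(-ir_I)|^2 .\tag{20}
$$

These $N$ terms can be summed by a conservation law. Put $\hat F(\omega)=F(-i\omega)$ and $j=\omega\operatorname{Im}(\hat F^*\hat F')$ for $\omega>0$. The equation for $\hat F$ has real coefficients, so $j$ is constant between the points $r_I$. We evaluate it in three places.

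- For $\omega>1$, $F$ is $z^{-\nu}$ times a real series in $z^{-2}$. Its phase is constant, so $j=0$.
- Near $r_I$, Eq. (17) gives $\hat F'=\frac{\lambda w_I}{2r_I}\hat F(r_I)\ln(\omega-r_I+i0)$ plus a continuous function. So $j$ rises by $\frac\pi2\lambda w_I|\hat F(r_I)|^2$ as $\omega$ decreases through $r_I$. Coincident speeds add their weights.
- Near $\omega=0$, $\hat F\simeq F_0(Ae^{i\pi\mu/2}\omega^{-\mu}-Be^{-i\pi\mu/2}\omega^\mu)$, so $j=F_0^2\mathcal J\sin\pi\mu$.

It follows that
$$
\frac{\pi\lambda}{2}\sum_Iw_I|F(-ir_I)|^2=F_0^2\,\mathcal J\sin\pi\mu .\tag{21}
$$
Combining (16), (20) and (21), we obtain the main result:
$$
\boxed{\;\mathcal P_\zeta=\frac{H_*^2}{c_*}\,\frac{2^{2\nu-5}}{\pi^4}\,\Gamma\!\Big(\frac\kappa2\Big)^2\,\Gamma\!\Big(\frac\beta2\Big)^2\sin(\pi\mu)\;\mathcal J\;}\tag{22}
$$
All dependence on the weights and speed ratios is in $\mathcal J$. The tilt comes from $H_*^2/c_*$ alone and is $n_s-1=-\kappa(2\epsilon+s)$.

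The number $\mathcal J$ follows from a recursion with positive terms. Put $q=1/(1+z^2)$, $\chi=\sum_{n\ge0}\chi_nq^{n+\beta/2}$ and $M_m=\sum_Iw_I(1-r_I^2)^m$, so that $U=\lambda\sum_{m\ge0}M_mq^{m+1}$. Equation (18) gives $\chi_0=1$ and
$$
n(n+\nu)\chi_n=\Big(n-1+\frac\beta2\Big)\Big(n+\frac\beta2\Big)\chi_{n-1}+\frac\lambda4\sum_{m=1}^nM_m\chi_{n-m}.\tag{23}
$$
The singular points $q=1/(1-r_I^2)$ lie outside the closed unit disc. By Darboux's theorem [18], the large-$n$ behavior of $\chi_n$ is then that of the Taylor coefficients of the singular term $-B(1-q)^\mu$. Therefore
$$
A=\sum_n\chi_n,\qquad \mathcal J=2\,\Gamma(1-\mu)\,A\lim_{n\to\infty}n^{1+\mu}\chi_n .\tag{24}
$$

If all $r_I=1$, the solution is $\chi_\circ=q^{\beta/2}\,{}_2F_1(\frac\beta2,1+\frac\beta2;1+\nu;q)$. Equation (24) then gives
$$
A_\circ(\mu,\nu)=\frac{\Gamma(1+\nu)\Gamma(\mu)}{\Gamma(\frac{\nu+\mu}2)\Gamma(1+\frac{\nu+\mu}2)},\qquad
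\mathcal J_\circ(\mu,\nu)=\frac{8\pi\,\Gamma(1+\nu)^2}{(\nu^2-\mu^2)\sin(\pi\mu)\,\Gamma(\frac{\nu+\mu}2)^2\,\Gamma(\frac{\nu-\mu}2)^2}.\tag{25}
$$
For a single speed ratio $r$, rescaling $z$ multiplies $\mathcal J$ by $r^{-2\nu}$. So a single field with the total $\epsilon$ and the speed $c_I$ would have the spectrum
$$
\mathcal P_I=\mathcal P_\circ\,r_I^{-2\nu},\qquad \mathcal P_\circ=\frac{H_*^2}{8\pi^2\epsilon c_*}\,\frac{2^{2\nu+1}\Gamma(1+\nu)^2}{\pi\kappa^2}.\tag{26}
$$
This is the known single-field result at constant $\epsilon$ and $s$ [4, 19], which checks the normalization of (22). In general $\mathcal P_\zeta=\mathcal P_\circ\,\mathcal J/\mathcal J_\circ$.

### E. Bounds on the spectrum

The curvature perturbation is $\mathcal R=\sum_Iw_I\mathcal R_I$, with $\mathcal R_I=\Phi+HT_I$. Treating the $\mathcal R_I$ as independent, with spectra $\mathcal P_I/w_I$, gives the uncoupled estimate $\mathcal P^{(0)}=\sum_Iw_I\mathcal P_I$. We now prove that
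$$
\boxed{\;\prod_I\mathcal P_I^{\,w_I}\;\le\;\mathcal P_\zeta\;\le\;\Big(\sum_Iw_I\,\mathcal P_I^{1/(1+\epsilon)}\Big)^{1+\epsilon}\;\le\;\mathcal P^{(0)}\;}\tag{27}
$$
with equalities only when all the speeds coincide. We also prove that
$$
\mathcal P_\zeta\;\ge\;\mathcal P_\circ\sum_Iw_Ir_I^{-2\mu}\;\ge\;r_{\min}^{2\beta}\,\mathcal P^{(0)} .\tag{28}
$$

*Proof of (28).* By (23), $\chi$ is positive and decreasing in $z$, and $\chi\ge\chi_\circ$. In particular $A\ge A_\circ$. Integrating (18) gives
$$
2\mu B=\int_0^\infty z^{1-2\mu}U\chi\,dz\;\ge\;\sum_Iw_Ir_I^{-2\mu}\,\lambda\int_0^\infty\frac{\tau^{1-2\mu}\chi_\circ(r_I\tau)}{1+\tau^2}\,d\tau .
$$
Since $\chi_\circ(r_I\tau)\ge\chi_\circ(\tau)$, we get $B\ge B_\circ\sum_Iw_Ir_I^{-2\mu}$, where $B_\circ$ belongs to $\chi_\circ$. This is the first inequality. The second follows from $r^{-2\mu}=r^{2\beta}r^{-2\nu}$.

*Lower bound in (27).* In the variable $\xi=z^{2\mu}/2\mu$, Eq. (18) is $\chi_{\xi\xi}=\hat U\chi$ with $\hat U=z^{2-4\mu}U$. Extend $\hat U$ evenly to the whole line. Then $\chi$ continues as a positive decreasing function, and $\tilde\chi(\xi)=\chi(-\xi)$ is a positive increasing solution. Their Wronskian is $2\mathcal J$, so the Green function of $-\partial_\xi^2+\hat U$ is
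$$
G(\xi,\xi')=\frac{\tilde\chi(\xi_<)\,\chi(\xi_>)}{2\mathcal J}.
$$

Take two potentials $U_a$, $U_b$ of the form (17) with the same $\lambda$. Their difference is $O(z^{-4})$, and $\chi_a/\chi_b=1+O(z^{-2})$ at large $z$. The Wronskian of $\chi_b$ and $\tilde\chi_a$ therefore tends to $2\mathcal J_a$ at $+\infty$ and to $2\mathcal J_b$ at $-\infty$. Integrating its derivative gives
$$
2(\mathcal J_b-\mathcal J_a)=\int\tilde\chi_a\,D\,\chi_b\,d\xi,\qquad D=\hat U_b-\hat U_a .
$$
Along the segment $\hat U_a+pD$, this identity and $dG/dp=-GDG$ imply
$$
\frac{d\ln\mathcal J}{dp}=\int G(\xi,\xi)D(\xi)\,d\xi,\qquad
\frac{d^2\ln\mathcal J}{dp^2}=-\iint G(\xi,\xi')^2D(\xi)D(\xi')\,d\xi\,d\xi'.\tag{29}
$$
The integrals converge because $G(\xi,\xi)=O(z^{2\mu})$ at large $z$ and $G(\xi,\xi')^2\le G(\xi,\xi)G(\xi',\xi')$.

The kernel $G^2$ is proportional to $\chi(\xi)^2\chi(\xi')^2\min[\varrho(\xi),\varrho(\xi')]$, where $\varrho=(\tilde\chi/\chi)^2$ is positive and strictly increasing. It is therefore positive definite, and $\ln\mathcal J$ is strictly concave in $U$. This is the familiar concavity of a log-determinant. Since $U$ is the $w$-average of the potentials $\lambda/(z^2+r_I^2)$, Jensen's inequality gives the lower bound.

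*Upper bounds in (27).* Let $U_0=\lambda/(z^2+r_0^2)$, and let $G_0(z)$ be the diagonal of its Green function. A concave function lies below its tangent, so
$$
\ln\frac{\mathcal P_\zeta}{\mathcal P_\circ r_0^{-2\nu}}\le\sum_Iw_I\Lambda(r_I),\qquad
\Lambda(r)=2\lambda\int_0^\infty\! G_0(z)\Big[\frac1{z^2+r^2}-\frac1{z^2+r_0^2}\Big]z^{1-2\mu}dz .\tag{30}
$$
Differentiation gives
$$
\frac{d\Lambda}{d(r^{-\kappa})}=\frac{4\lambda}{\kappa}\int_0^\infty r^\beta G_0(r\tau)\,\frac{\tau^{1-2\mu}\,d\tau}{(1+\tau^2)^2}.\tag{31}
$$
For any of our potentials, (18) can be written as
$$
\big[z^{1-2\nu}(z^\beta\chi)'\big]'=z^{1-2\nu}\Big(U-\frac\lambda{z^2}\Big)z^\beta\chi<0 .
$$
The bracket on the left vanishes at infinity, so it is positive and $z^\beta\chi$ increases. Since $\tilde\chi$ also increases, so does $z^\beta G_0(z)$.

Thus (31) increases with $r$, which means that $\Lambda$ is a concave function of $r^{-\kappa}$. Choose $r_0^{-\kappa}=\sum_Iw_Ir_I^{-\kappa}$. Then $\sum_Iw_I\Lambda(r_I)\le\Lambda(r_0)=0$. Because $2\nu=\kappa(1+\epsilon)$, Eq. (30) becomes the middle inequality of (27). The last one is the power-mean inequality. Strict concavity gives the statement about equality. ∎

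The first formula in (29) also shows that lowering any one sound speed, at fixed weights, raises the spectrum.

### F. Two closed forms

*First order in slow variation.* By (16) and (20), $\mathcal P_\zeta$ is proportional to $\sum_Iw_Ir_I^{-2\mu}|\chi(-ir_I)|^2$, with a factor independent of the $r_I$ and $w_I$. The solution $\chi$ and its values at the singular points are analytic in $(\epsilon,s)$ near zero, and $\chi=1$ at $\epsilon=0$. Integrating (18) to first order gives
$$
\chi=1-\epsilon\sum_Jw_J\Big[\frac z{r_J}\operatorname{arccot}\frac z{r_J}+\frac12\ln(z^2+r_J^2)-1\Big]+O(\epsilon^2,\epsilon s).
$$
At $z=-ir_I$ the real part of the bracket is
$$
\frac{(r_J+r_I)\ln(r_J+r_I)+(r_J-r_I)\ln|r_J-r_I|}{2r_J}-1 .
$$
In the sum with weights $w_Iw_J/r_I$, the second logarithm cancels by antisymmetry. The first gives $\sum_{I,J}w_Iw_Jr_I^{-1}\ln(r_I+r_J)$. Fixing the overall factor by the equal-speed case, we find at fixed ratios
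$$
\mathcal P_\zeta=\sum_Iw_I\mathcal P_I\Big[1-2\epsilon\sum_Jw_J\ln\frac{c_I+c_J}{2c_I}+O(\epsilon^2,\epsilon s)\Big].\tag{32}
$$

*Widely separated speeds.* Order the speeds so that $r_1<\dots<r_N=1$, and let every $r_j/r_{j+1}\to0$ at fixed $\epsilon$, $s$ and weights. Define
$$
\nu_j^2=\mu^2+\lambda\sum_{I\le j}w_I,\qquad \nu_0=\mu,\quad\nu_N=\nu .
$$
Divide the positive $z$ axis into $N$ windows at the points $\sqrt{r_jr_{j+1}}$. In the window containing $r_j$, replace $U$ by
$$
U_j=\frac{\nu_{j-1}^2-\mu^2}{z^2}+\frac{\nu_j^2-\nu_{j-1}^2}{z^2+r_j^2}.
$$
Equation (17) is then the single-speed equation with $(\mu,\nu)$ replaced by $(\nu_{j-1},\nu_j)$. By (25), it carries $z^{-\nu_j}$ at $z\gg r_j$ into $A_\circ(\nu_{j-1},\nu_j)\,r_j^{\nu_{j-1}-\nu_j}z^{-\nu_{j-1}}$ at $z\ll r_j$.

To control the replacement, note that $\ell=-zF'/F$ exceeds $\mu$ and obeys $z\ell'=\ell^2-\mu^2-z^2U$. The same holds for its approximation $\ell_j$, with $U_j$ in place of $U$. Their difference is thus damped toward small $z$ at a rate of at least $2\mu$ in $\ln z$. In each window, both $\sup|\ell-\ell_j|$ and $2\mu\int|\ell-\ell_j|\,dz/z$ are bounded by the mismatch at the upper end plus
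$$
\int z\,|U-U_j|\,dz=O\Big(\frac{r_{j-1}}{r_j}+\frac{r_j}{r_{j+1}}\Big).
$$
At each junction, $\ell_j$ and $\ell_{j+1}$ both tend to $\nu_j$. So the relative errors in $F$ and $zF'$ vanish down to $z=r_1$. The coefficients $A$ and $B$, in units of $r_1$, depend continuously on these data and on the potential. Hence
$$
\mathcal P_\zeta=\mathcal P_\circ\,\frac{\mathcal J_\circ(\mu,\nu_1)}{\mathcal J_\circ(\mu,\nu)}\;r_1^{-2\nu_1}\prod_{j=2}^N\frac{A_\circ(\nu_{j-1},\nu_j)^2}{r_j^{\,2(\nu_j-\nu_{j-1})}}\;\big[1+o(1)\big].\tag{33}
$$
This product of Gamma functions is exact in $\epsilon$, and it resums the large logarithms of (32). Between two horizon crossings, only the fields that have already crossed contribute to the index $\nu_j$.

## III. Two-Field Case

Let $x=c_1/c_2$. For $x<1$, Eq. (18) has four regular singular points in $q$. Its solution is the local Heun function
$$
\chi=q^{\beta/2}\,\mathrm{HeunG}\Big(\frac1{1-x^2},\ \frac{\beta(\beta+2)}{4(1-x^2)}+\frac{\lambda w_1}4;\ \frac\beta2,\ 1+\frac\beta2,\ 1+\nu,\ 1-\mu;\ q\Big).\tag{34}
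$$
The case $x>1$ follows by exchanging the labels. For all weights and all $\epsilon$, the bounds (27) and (28) give
$$
\min(x,1/x)^{2\kappa\epsilon}\;\le\;\frac{\mathcal P_\zeta}{\mathcal P^{(0)}}\;\le\;1 .\tag{35}
$$
By (33), the ratio tends to zero as $x^{2(\nu-\nu_1)}$ when $x\to0$.

Pi and Wang [10] took two DBI fields on the diagonal trajectory $\dot\phi_1^2=\dot\phi_2^2$. By (5) this means $w_1=1/(1+x)$ and $w_2=x/(1+x)$. Equation (32) becomes
$$
\frac{\mathcal P_\zeta}{\mathcal P^{(0)}}=1-\frac{2\epsilon\,x}{(1+x)(1+x^2)}\Big[\ln\frac{1+x}{2x}+x\ln\frac{1+x}2\Big]+O(\epsilon^2,\epsilon s).\tag{36}
$$
At $x=2$ and at $x=\frac12$ this equals $1-\frac4{15}\epsilon\ln\frac{27}{16}\approx1-0.14\,\epsilon$.

Their reference spectrum differs from $\mathcal P^{(0)}$, because it assigns each field an equal share of the expansion in the $\delta\mathcal N$ formula. At leading order it is $\frac{H^2}{32\pi^2}\sum_I(\epsilon_Ic_I)^{-1}$. Relative to that reference, our leading-order result is
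$$
\frac{2(1+x^2)}{(1+x)^2},\tag{37}
$$
which is always below 2 and equals $10/9$ at $x=2$ and $x=\frac12$. The final formula of Ref. [10] gives about $10$ at $x=2$ and about $1.6$ at $x=\frac12$. These two points describe the same model with the labels exchanged, so that formula cannot hold at both.

The discrepancy has an identifiable source. The field transformation of Ref. [10] leaves off-diagonal terms proportional to $(c_1^2-c_2^2)k^2/a^2$, which are dropped because $c_1^2-c_2^2=O(\epsilon^2)$. At sound-horizon crossing, however, $k^2/a^2\sim H^2/c^2$. The dropped terms are then as large as the retained ones unless $x$ is close to 1.

## IV. Conclusions and Discussion

We have obtained the curvature spectrum of multi-speed inflation on scaling backgrounds in the relativistic limit. The result holds for any number of fields and any ratios of their sound speeds, without an expansion in $\epsilon$. The rank-one form of the gravitational coupling reduces the problem to the single equation (18), and a conserved current sums the $N$ vacuum contributions into the product $AB$.

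In this limit the gravitational coupling never raises the spectrum above the uncoupled estimate. At fixed unequal speeds it lowers the spectrum by a relative amount of order $\epsilon$. For widely separated speeds it lowers it by powers of their ratios. This contrasts with direct derivative mixing, which can enhance the spectrum strongly [11, 13, 14]. Those models have a free mixing strength and entropy mass, and are not special cases of (1).

Two restrictions remain. At finite sound speed our formulas and bounds hold up to the relative error $O(c_*^2)$ in (14), which we have not shown to be uniform as $r_{\min}\to0$. We have also assumed constant weights and speed ratios. If these evolve, entropy perturbations can feed the curvature perturbation outside the horizons, and the bounds need not apply.
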